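\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hC}{\widehat{C}}

\begin{document}
\title{On cobordisms between knots, bridge index, and local $h$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feller and Krcatovich's lower bound on the cobordism distance between a quasi-positive knot and a knot that contains full twists. The proof takes one cycle in the knot Floer complex and divides it by $U$ once for each full twist. It uses neither the generalized Jones conjecture nor the Upsilon-invariant, and it shows that the bound holds with the bridge index in place of the braid index.
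\end{abstract}
\maketitle

\section{Introduction}

We consider smooth oriented knots in $S^3$. The \emph{braid index} of a knot $K$ is the least number of strands of a braid whose closure is $K$. The \emph{bridge index} is the least number of local maxima of a height function on a representative of $K$; it is at most the braid index. Feller and Krcatovich~\cite{FK17} found that a difference in braid index can force cobordisms between two knots to have large genus. The purpose of this note is to give a simpler proof of their theorem.

Write $g_4$ for the smooth slice genus and $\overline{K}$ for the mirror image of $K$ with reversed orientation. The \emph{cobordism distance} $d(K,L)=g_4(K\sharp\overline{L})$ is the least genus of a connected oriented cobordism between $K$ and $L$. It is symmetric and satisfies the triangle inequality, so $g_4(K)-g_4(L)\leq d(K,L)$.

Let $a_1,\dots,a_{n-1}$ be the standard generators of the braid group on $n$ strands. We put $\delta=a_1\cdots a_{n-1}$, so that $\Delta^2=\delta^n$ is the full twist, and we write $\ell(\beta)$ for the exponent sum of a braid $\beta$. A braid is \emph{positive} if it is a product of the $a_i$, and \emph{quasi-positive} if it is a product of conjugates of the $a_i$. A knot is quasi-positive if it is the closure of a quasi-positive braid.

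\begin{theorem}[{\cite[Theorem~1.1]{FK17}}]\label{thm:FK}
Let $n$ and $k$ be positive integers. Suppose that the knot $L$ is the closure of an $n$-braid of one of the forms
\[
\delta^{nk+1}\alpha\ \text{ with $\alpha$ quasi-positive},\qquad
(\Delta^2)^k\alpha\ \text{ with $\alpha$ positive}.
\]
Then every quasi-positive knot $K$ of braid index $m$ satisfies
\[
k(n-m)+g_4(K)-g_4(L)\leq d(K,L).
\]
\end{theorem}

Our argument gives more, at no extra cost. Let $\nu^+$ be Hom and Wu's concordance invariant~\cite{HW16}, which equals $g_4$ on quasi-positive knots.

\begin{theorem}\label{thm:main}
Let $L$ be as in Theorem~\ref{thm:FK}. Then every knot $K$ of bridge index $b$ satisfies
\[
k(n-b)+\nu^+(K)-g_4(L)\leq d(K,L).
\]
\end{theorem}

If $K$ is concordant to $L$, then $d(K,L)=0$ and $\nu^+(K)=\nu^+(L)=g_4(L)$. This gives the following.

\begin{corollary}\label{cor:conc}
If $L$ is as in Theorem~\ref{thm:FK}, then every knot concordant to $L$ has bridge index, and hence braid index, at least $n$.\qed
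\end{corollary}

Corollary~\ref{cor:conc} contains \cite[Corollary~1.2]{FK17}, where the other knot is assumed quasi-positive, and \cite[Theorem~1.3]{FK17}, where $k\geq n-1$ is assumed. It was known for torus knots by Juh\'asz, Miller, and Zemke~\cite{JMZ20}, and for L-space knots that are closures of positive braids with a full twist by Krishna and Morton~\cite{KM}. Himeno~\cite{Him25} showed that $L$ itself has bridge index $n$.

The proof in~\cite{FK17} compares both $K$ and $L$ with torus knots, by means of the invariant $\Upsilon$ of~\cite{OSS17} and a calculation of $\Upsilon$ for torus knots. For $K$, the comparison needs a braid that has $m$ strands and at the same time realizes equality in the slice-Bennequin inequality. That braid comes from the generalized Jones conjecture, a deep theorem of Dynnikov and Prasolov~\cite{DP13} and of LaFountain and Menasco~\cite{LM14}.

We use the two hypotheses on $K$ separately, so that no such braid is needed. Let $\nu_j(K)$ be the lowest Alexander filtration level of a cycle that represents $U^j$ in the knot Floer complex; then $\nu_0=\nu^+$. Quasi-positivity of $K$ serves only to give $\nu_0(K)=g_4(K)$. The proof has three ingredients. First, $\nu_j$ changes by at most $g$ along a cobordism of genus $g$. Second, one generator in the complex of the torus knot $T_{n,nk+1}$ shows that $\nu_k(L)\leq g_4(L)-kn$. Third, dividing a cycle by $U$ costs at most $b$ filtration levels. Together they yield
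\[
\nu_0(K)\leq\nu_k(K)+kb\leq\nu_k(L)+d(K,L)+kb\leq g_4(L)-kn+d(K,L)+kb,
\]
which is Theorem~\ref{thm:main}.

The $\nu_j$ repackage Rasmussen's local $h$-invariants~\cite{Ras04}. The first ingredient and the values on torus knots are known; see Bodn\'ar, Celoria, and Golla~\cite[Lemma~5.1 and Section~2]{BCG17}. The third ingredient rests on the bound of Juh\'asz, Miller, and Zemke for torsion in knot Floer homology~\cite[Corollary~1.9]{JMZ20}. We include short proofs of all of these from standard facts. The closest earlier argument is Himeno's~\cite[Proposition~1.3]{Him25}. He cancels the leading part of a cycle by a vertical boundary, as we do, and combines this with the same torsion bound; see also~\cite{Tru26} for a similar cancellation. Himeno takes the results of~\cite{FK17} on $\Upsilon$ as input. Our contribution is to turn the cancellation into an inequality valid for all knots, Proposition~\ref{prop:step}, from which Theorem~\ref{thm:FK} itself follows.

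Section~\ref{sec:torus} treats cobordisms and torus knots, and Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:question}, which is not needed for the theorems, answers \cite[Question~5.1]{FK17}.

\section{$\nu_j$ for torus knots}\label{sec:torus}

Let $\F=\Z/2\Z$, and let $C(K)$ be the filtered knot Floer complex $CFK^-(K)$ of~\cite{OS04,Ras03}. It is a free $\F[U]$-module on a finite basis whose elements carry a Maslov grading and an Alexander grading $A$. Multiplication by $U$ lowers these by $2$ and $1$, respectively. For a chain $x$, let $A(x)$ be the largest Alexander grading of a monomial in $x$, with $A(0)=-\infty$. The differential lowers the Maslov grading by $1$ and does not increase $A$. The homology of $C(K)$ is $\F[U]$, with $1$ in Maslov grading $0$. Hence $\hC(K)=C(K)/UC(K)$ has homology $\F$, in Maslov grading $0$. The invariant $\tau(K)$ is the least value of $A$ on a cycle generating $H_*(\hC(K))$. We take chains to be homogeneous for the Maslov grading.

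\begin{definition}
For an integer $j\geq0$, set
\[
\nu_j(K)=\min\{A(x)\mid x\in C(K)\text{ is a cycle and }[x]=U^j\}.
\]
\end{definition}

We use four standard facts, in which $\simeq$ denotes filtered homotopy equivalence.
\begin{enumerate}
\item[(C1)] $C(K\sharp J)\simeq C(K)\otimes_{\F[U]}C(J)$ and $C(\overline{J})\simeq\Hom_{\F[U]}(C(J),\F[U])$, where the dual basis has the negated gradings \cite[Theorem~7.1 and Section~3.5]{OS04}.
\item[(C2)] $\tau(K)\leq\nu_0(K)=\nu^+(K)\leq g_4(K)$ \cite{Ras04,HW16}; see \cite{OSS17} for the formulation in terms of $CFK^-$.
\item[(C3)] If $K$ is the closure of a quasi-positive $n$-braid $\beta$, then $\tau(K)=g_4(K)=\frac{1}{2}(\ell(\beta)-n+1)$ \cite{Rud93}, \cite[Corollary~11]{Liv04}. By (C2), $\nu_0(K)=g_4(K)$ for such $K$.
\item[(C4)] Let $T$ be a positive torus knot of genus $g$. Its Alexander polynomial has the form $\sum_{i=0}^{2r}(-1)^it^{c_i}$ with $0=c_0<\dots<c_{2r}=2g$. Up to $\simeq$, the complex $C(T)$ has a basis $x_0,\dots,x_{2r}$ with $[x_0]=1$ and
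\[
A(x_i)=g-c_i,\qquad\partial x_{2i}=0,\qquad
\partial x_{2i+1}=U^{c_{2i+1}-c_{2i}}x_{2i}+x_{2i+2};
\]
see \cite{OS05} and \cite{OSS17}.
\end{enumerate}

\begin{lemma}\label{lem:cob}
For all knots $K$, $J$ and all $j\geq0$, we have $\nu_j(K)\leq\nu_j(J)+d(K,J)$.
\end{lemma}
\begin{proof}
By (C1), $C(K\sharp\overline{J})\simeq\Hom_{\F[U]}(C(J),C(K))$. By (C2), the homology of this complex is generated by a cycle $f$ with $A(f)\leq d(K,J)$. Thus $f\colon C(J)\to C(K)$ is a chain map that raises $A$ by at most $d(K,J)$. If we forget the filtrations, $C(J)$ and $C(K)$ are both homotopy equivalent to $\F[U]$, so the generator $f$ induces the identity of $\F[U]$ on homology. Now apply $f$ to a cycle realizing $\nu_j(J)$.
\end{proof}

\begin{prop}\label{prop:torus}
For positive integers $n$ and $k$, the torus knot $T=T_{n,nk+1}$ satisfies $\nu_k(T)\leq g_4(T)-kn$.
\end{prop}
\begin{proof}
If $n=1$, then $C(T)=\F[U]$ and $A(U^k)=-k$. If $n\geq2$, the Alexander polynomial of $T$ is
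\[
\frac{(1-t)(1-t^{n(nk+1)})}{(1-t^n)(1-t^{nk+1})}\equiv
1-t+t^n-t^{n+1}+\dots+t^{kn}\pmod{t^{nk+1}}.
\]
So in (C4) we have $c_{2k}=kn$, and $\partial x_{2i+1}=Ux_{2i}+x_{2i+2}$ for $i<k$. Hence $[x_{2k}]=U^k$ and $A(x_{2k})=g-kn$, where $g=\frac12nk(n-1)=g_4(T)$.
\end{proof}

\section{$\nu_j$ and the bridge index, and proofs of Theorems~\ref{thm:FK} and~\ref{thm:main}}\label{sec:proofs}

The main step is the following inequality.

\begin{prop}\label{prop:step}
If $K$ has bridge index $b$, then $\nu_{j-1}(K)\leq\nu_j(K)+b$ for all $j\geq1$.
\end{prop}

We first deduce the theorems from it, and prove it in Section~\ref{sec:step}.

\subsection{Knots that contain full twists}
The cobordism in the next proof is the one used in \cite[Lemma~3.5]{FK17}.

\begin{lemma}\label{lem:L}
If $L$ is as in Theorem~\ref{thm:FK}, then $\nu_k(L)\leq g_4(L)-kn$.
\end{lemma}
\begin{proof}
Suppose first that $L$ is the closure of $\delta^{nk+1}\alpha$, where $\alpha$ is a product of $\ell(\alpha)$ conjugates $wa_iw^{-1}$. Deleting the middle letter of a conjugate is an oriented saddle move. Doing so in every conjugate gives a cobordism of genus $\ell(\alpha)/2$ from $L$ to $T=T_{n,nk+1}$. By (C3), $g_4(L)=g_4(T)+\ell(\alpha)/2$. Lemma~\ref{lem:cob} and Proposition~\ref{prop:torus} give
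\[
\nu_k(L)\leq\nu_k(T)+\ell(\alpha)/2\leq g_4(L)-kn.
\]

The second form, $(\Delta^2)^k\alpha$ with $\alpha$ positive, is conjugate to a braid of the first form. Indeed, $\Delta^2$ is a pure braid and $L$ is a knot, so every generator occurs in $\alpha$. Mark one occurrence of each, and move the unmarked letters to the right, which replaces them by conjugates. This gives $\alpha=c\alpha'$, where $\alpha'$ is quasi-positive and the word $c$ contains each generator exactly once. As $\Delta^2$ is central, it remains to recall why $c$ is conjugate to $\delta$. After a cyclic permutation, $c$ begins with $a_1$. In a word $a_1\cdots a_i\,u\,a_{i+1}\,w$ containing each generator once, $u$ commutes with $a_1\cdots a_i$, so the word is conjugate to $a_1\cdots a_{i+1}\,wu$. Induction on $i$ ends with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:FK} and~\ref{thm:main}]
Apply Proposition~\ref{prop:step} $k$ times, then Lemma~\ref{lem:cob}, and then Lemma~\ref{lem:L}:
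\begin{align*}
\nu^+(K)=\nu_0(K)&\leq\nu_k(K)+kb\\
&\leq\nu_k(L)+d(K,L)+kb\\
&\leq g_4(L)+d(K,L)-k(n-b).
\end{align*}
This is Theorem~\ref{thm:main}. If $K$ is quasi-positive of braid index $m$, then $\nu^+(K)=g_4(K)$ by (C3), and $b\leq m$. Theorem~\ref{thm:FK} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}
We need the following form of \cite[Corollary~1.9]{JMZ20}.

\begin{lemma}[Juh\'asz--Miller--Zemke]\label{lem:depth}
Let $K$ have bridge index $b$. If $x\in\hC(K)$ is a boundary, then $x=\partial z$ for some $z\in\hC(K)$ with $A(z)\leq A(x)+b-1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $x\in C(K)$ be a cycle with $[x]=U^j$ and $A(x)=\nu_j(K)$. As $j\geq1$, the reduction of $x$ modulo $U$ is a boundary in $\hC(K)$. By Lemma~\ref{lem:depth}, there is a sum $z$ of basis elements with $A(z)\leq A(x)+b-1$ such that
\[
x+\partial z=Uy
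\]
for some $y\in C(K)$. Multiplication by $U$ is injective on $C(K)$ and on its homology, so $y$ is a cycle and $[y]=U^{j-1}$. Finally, $A(y)=A(x+\partial z)+1\leq A(x)+b$.
\end{proof}

It remains to prove Lemma~\ref{lem:depth}. We follow the doubling argument of~\cite{JMZ20}, with the saddle maps of grid homology in place of the link Floer TQFT. Put
\[
\mathcal{F}_s=\{x\in\hC(K)\mid A(x)\leq s\},\qquad
H(K)=\bigoplus_{s\in\Z}H_*(\mathcal{F}_s).
\]
Let $v$ act by the inclusions $\mathcal{F}_s\subset\mathcal{F}_{s+1}$. Then $\bigoplus_s\mathcal{F}_s$ is a finitely generated free complex over $\F[v]$, and its homology $H(K)$ has rank one because $H_*(\hC(K))=\F$. The module $H(K)$ is $HFK^-(K)$, up to exchanging the two basepoints, which only reverses the orientation of $K$. It is computed by grid diagrams~\cite{MOS09}. Collapsed grid homology~\cite[Section~8.2]{OSS15} extends $H$ to an $\F[v]$-module valued invariant of oriented links with the following properties.
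\begin{enumerate}
\item[(G1)] The module of an unlink is free \cite[Section~8.4]{OSS15}.
\item[(G2)] Suppose that $J'$ arises from $J$ by an oriented saddle move that splits a component. Then there are $\F[v]$-linear maps in both directions between $H(J)\oplus H(J)$ and $H(J')$, and both compositions are multiplication by $v$ \cite[Proposition~8.3.1]{OSS15}.
\end{enumerate}
The maps in (G2) are elementary: on suitable grid diagrams they multiply each generator by $1$ or by $v$.

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
If $x\in\mathcal{F}_s$ is a boundary in $\hC(K)$, then its class in $H(K)$ is $v$-torsion. We must show that this class vanishes in $H_*(\mathcal{F}_{s+b-1})$. So it suffices to show that $v^{b-1}$ annihilates the torsion of $H(K)$.

Place $K$ in bridge position, with $b$ vertical semicircles above a horizontal plane and a trivial $b$-string tangle below it. The union of this tangle with its reflection in the plane, oriented in reverse, is an unlink. Oriented saddle moves along the diameters of $b-1$ of the semicircles turn this unlink into $K\sharp\overline{K}$.

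Suppose two links differ by an oriented saddle move, and $v^r$ annihilates the torsion for one of them. Then $v^{r+1}$ annihilates the torsion for the other, since by (G2) multiplication by $v$ factors through copies of the first module. By (G1), it follows that $v^{b-1}$ annihilates the torsion of $H(K\sharp\overline{K})$.

By (C1) and the K\"unneth theorem over $\F[v]$, the module $H(K)\otimes_{\F[v]}H(\overline{K})$ embeds in $H(K\sharp\overline{K})$. As $H(\overline{K})$ has a summand $\F[v]$, the module $H(K)$ embeds there too. Hence $v^{b-1}$ annihilates its torsion.
\end{proof}

\section{A question about $\Upsilon$}\label{sec:question}

Feller and Krcatovich asked whether $\Upsilon_K(t)=-t\tau(K)$ for $t\leq\frac{2}{n}$ whenever $K$ has braid index at most $n$ \cite[Question~5.1]{FK17}. The same cancellation shows that the answer is yes; compare \cite[Proposition~1.3]{Him25}.

\begin{prop}
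If $K$ has bridge index $b$, then $\Upsilon_K(t)=-t\tau(K)$ for $0\leq t\leq\frac{2}{b}$.
\end{prop}
\begin{proof}
We use Livingston's description of $\Upsilon$~\cite{Liv17}. For a basis element $e$, give the monomial $U^{-i}e$ of $C(K)\otimes\F[U,U^{-1}]$ the weight $(1-\frac t2)i+\frac t2A(U^{-i}e)$. The weight of a chain is the largest weight of its monomials. Then $-\frac12\Upsilon_K(t)$ is the least weight of a cycle representing $1$.

Write such a cycle of least weight as $x=U^{-p}y$ with $y\in C(K)\setminus UC(K)$. Then $[y]=U^p$, so $p\geq0$. Choose $x$ with $p$ as small as possible. Let $\widehat y$ be the reduction of $y$ modulo $U$, and put $s=A(\widehat y)$. The weight of $x$ is at least $p+\frac t2s$.

Suppose $p>0$. By Lemma~\ref{lem:depth}, there is a sum $z$ of basis elements with $A(z)\leq s+b-1$ and $y+\partial z\in UC(K)$. Every monomial of $x+U^{-p}\partial z$ has $i\leq p-1$. Those that do not occur in $x$ have weight at most
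\[
(1-\tfrac t2)(p-1)+\tfrac t2(p+s+b-1)=p+\tfrac t2s+\tfrac{tb}{2}-1\leq p+\tfrac t2s.
\]
So this cycle also has least weight, which contradicts the choice of $p$.

Thus $p=0$. Then $\widehat y$ generates $H_*(\hC(K))$, so $s\geq\tau(K)$ and $\Upsilon_K(t)\leq-t\tau(K)$. Both $\Upsilon$ and $\tau$ change sign under mirroring, so the same inequality for $\overline K$ gives equality.
\end{proof}

\end{document}
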